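\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1:\/}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Reznik's invariants for billiards in ellipsoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Akopyan, Schwartz and Tabachnikov proved three conservation laws, observed by D.~Reznik, for periodic billiard orbits in an ellipse. We give versions of all three for ellipsoids of any dimension. In particular, the product of the cosines of the dihedral angles between consecutive tangent hyperplanes is conserved. It is one coefficient of an invariant polynomial, and we find its value in terms of a logarithmic capacity. The proofs use a Jacobi operator attached to the orbit.
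\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $E\subset\R^d$, $d\ge2$, be the ellipsoid $\ip{Ax}{x}=1$, where $A=\diag(1/b_1,\dots,1/b_d)$, and let $E_c$ be the confocal quadric $\sum x_j^2/(b_j-c)=1$. By the Jacobi--Chasles theorem, the sides of a billiard trajectory in $E$ touch $d-1$ fixed quadrics $E_{c_1},\dots,E_{c_{d-1}}$, its caustics. Generically, a periodic trajectory lies in a $(d-1)$-parameter set of periodic trajectories with the same caustics; see \cite{DR11,Tab}. We say that two $n$-periodic trajectories belong to the same \emph{family} if they have the same numbers $c_k$. Degenerate caustics and equal semi-axes are allowed.

Experiments of Reznik \cite{RGK20,RGK21} revealed many quantities that are conserved in such a family when $d=2$. Akopyan, Schwartz and Tabachnikov \cite{AST} proved the conservation of three of them: the sum of the cosines of the angles of the trajectory, the product of the cosines of the angles of the polygon of tangents, and, for odd $n$, the ratio of the areas of these two polygons. Other proofs and further planar invariants are found in \cite{BT,CC,St1}.

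It is noted in \cite{AST} that the sum of cosines is conserved in every dimension. Stachel \cite{St2} transferred planar results to the special trajectories in $\R^3$ that run along rulings of a confocal hyperboloid. To our knowledge, the second and third laws have not been extended to general trajectories in an ellipsoid. We give three results, one for each law.

Throughout, $P$ is a trajectory with vertices $p_i$ and angles $\alpha_i$, and $\nu_i$ is the outward unit normal at $p_i$. The dihedral angle $\beta_i$ between the tangent hyperplanes at $p_i$ and $p_{i+1}$ is given by $\cos\beta_i=-\ip{\nu_i}{\nu_{i+1}}$.

\head{First Result}
Let $\Pi_ix=\ip{x}{\nu_i}\nu_i$. The map $I+(s-1)\Pi_i$ stretches space by the factor $s$ along the normal at $p_i$. For an $n$-periodic trajectory put
\[
H(s)=\bigl(I+(s-1)\Pi_n\bigr)\cdots\bigl(I+(s-1)\Pi_1\bigr),\qquad S=H'(1)=\sum_{i=1}^n\Pi_i .
\]

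\begin{theorem}\label{thm:main}
For every $s$, the characteristic polynomial of $H(s)$ is the same for all members of a family. The operator $S$ is the same up to conjugation by an orthogonal map commuting with $A$. If the $b_j$ are distinct, then $S$ itself is the same.
\end{theorem}

This contains the first two theorems of \cite{AST}. The sum $\sum\cos\alpha_i$ is read off from $\tr(A^{-1}S)$, and $(-1)^n\prod\cos\beta_i$ is the coefficient of $s^n$ in $\tr H(s)$. For $d=2$ the statement about $S$ is due to Bialy and Tabachnikov \cite{BT}. The statement about $H(s)$ appears to be new even in the plane. Our proof finds the eigenvalues of $H(s)$ explicitly.

\head{Second Result}
Put
\begin{equation}\label{eq:rho}
\rho(\lambda)=\frac{\lambda\prod_{k}(\lambda-1/c_k)}{\prod_{j}(\lambda-1/b_j)},
\end{equation}
and let $\Sigma$ be the closure of $\{\lambda\in\R:\rho(\lambda)<0\}$. Generically, $\Sigma$ consists of $d$ intervals with the endpoints $0$, $1/b_j$, $1/c_k$. We write $\capa\Sigma$ for its logarithmic capacity.

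\begin{theorem}\label{thm:prod}
Every $n$-periodic billiard trajectory in $E$ satisfies
\[
\prod_{i=1}^n\cos\beta_i=\Gamma^n,\qquad\text{where}\qquad
\Gamma=\frac{\sum_j1/b_j-\sum_k1/c_k}{4\capa\Sigma}.
\]
\end{theorem}

The value of the planar constant was left open in \cite{BT}. Koiller, Reznik and Garcia \cite{KRG} later wrote the mean of $\log|\cos\beta_i|$ as an integral over the caustic, when $d=2$ and the caustic is an ellipse. In Section~\ref{sec:var} we extend Theorem~\ref{thm:prod} to trajectories that do not close, and we carry Theorems~\ref{thm:main} and~\ref{thm:prod} over to the sphere and to hyperbolic space.

\head{Third Result}
We say that the caustics have \emph{different types} if, for all $k\ne l$, the closed interval with the endpoints $c_k,c_l$ contains some $b_j$.

\begin{theorem}\label{thm:vol}
Let $P$ be a trajectory of odd period $n=2m+1$ that spans $\R^d$. Assume that $d\le3$, or that the caustics have different types. Then one of the caustics is an ellipsoid $E_c$, the same for the whole family, and it touches the side $p_ip_{i+1}$ at the point
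\[
r_i=D\,(I-cA)^{1/2}\,p_{i+m+1}.
\]
Here $D$ is a diagonal matrix with entries $\pm1$ that does not depend on $i$. If $Q$ is the polytope cut out by the tangent hyperplanes to $E$ at the $p_i$, and $Q'$ is the polytope cut out by the tangent hyperplanes to $E_c$ at the $r_i$, then
\[
\frac{\vol Q'}{\vol Q}=\prod_{j=1}^d\sqrt{1-c/b_j}.
\]
\end{theorem}

For $d=2$ the lines bounding $Q'$ are the sides of $P$. We then recover the affine equivalence which gives the area theorem of \cite{AST}, and which is obtained there from the Poncelet grid \cite{LT,Sch}. We make no claim when $d\ge4$ and two caustics have the same type.

\section{The Normals and a Difference Equation}\label{sec:normals}

In this section $P$ need not be periodic. Write $p_{i+1}=p_i+\ell_iu_i$ with $|u_i|=1$ and $\ell_i>0$. Put $h_i=1/|Ap_i|$, so that $\nu_i=h_iAp_i$. The Joachimsthal integral
\[
J=\ip{Ap_i}{u_{i-1}}=-\ip{Ap_i}{u_i}>0
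\]
does not depend on $i$ (see, e.g., \cite[Section 2]{AST}). The law of reflection and the condition $p_{i+1}\in E$ give
\begin{equation}\label{eq:basic}
u_{i-1}-u_i=2Jh_i\nu_i,\qquad \cos\frac{\alpha_i}2=Jh_i,\qquad \ip{Au_i}{u_i}=\frac{2J}{\ell_i}.
\end{equation}
Define a Jacobi operator on sequences by
\[
(T\phi)_i=v_i\phi_i-a_{i-1}\phi_{i-1}-a_i\phi_{i+1},\qquad
a_i=\frac1{2J\ell_ih_ih_{i+1}},\qquad
v_i=\frac1{2Jh_i^2}\Bigl(\frac1{\ell_{i-1}}+\frac1{\ell_i}\Bigr).
\]

\begin{lemma}\label{lem:rec}
The normals satisfy
\begin{equation}\label{eq:rec}
A\nu_i=v_i\nu_i-a_{i-1}\nu_{i-1}-a_i\nu_{i+1},
\end{equation}
and the number $\kappa=a_i\cos\beta_i=-a_i\ip{\nu_i}{\nu_{i+1}}$ does not depend on $i$.
\end{lemma}

\begin{proof}
For \eqref{eq:rec}, apply $A$ to the first equation in \eqref{eq:basic} and substitute $Au_i=(\nu_{i+1}/h_{i+1}-\nu_i/h_i)/\ell_i$. Next, by \eqref{eq:basic},
\[
\frac{\ip{Ap_i}{Ap_{i+1}}}{\ell_i}
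=\frac1{h_i^2\ell_i}+\ip{Ap_i}{Au_i}
=\frac{\ip{Au_i}{u_i+2Jh_i\nu_i}}{2Jh_i^2}
=\frac{\ip{Au_i}{u_{i-1}}}{2Jh_i^2}.
\]
Reversing the trajectory does not change the right side, so it also equals $\ip{Ap_{i-1}}{Ap_i}/\ell_{i-1}$. The left side is $2Ja_i\ip{\nu_i}{\nu_{i+1}}$.
\end{proof}

By a \emph{solution} we mean a sequence with $T\phi=\lambda\phi$. For each $\lambda\in\C$ the solutions form a plane, with coordinates $(\phi_i,\phi_{i+1})$ for any $i$. The inner product is extended to complex vectors bilinearly. If $\lambda$ is not an eigenvalue of $A$, we attach to a solution $\phi$ the vectors
\begin{equation}\label{eq:w}
w_i=w_i[\phi]=a_i(\lambda-A)^{-1}(\phi_i\nu_{i+1}-\phi_{i+1}\nu_i).
\end{equation}
By \eqref{eq:rec}, $(\lambda-A)(w_i-w_{i-1})=\phi_i(v_i-A)\nu_i-(v_i-\lambda)\phi_i\nu_i$. Hence
\begin{equation}\label{eq:jump}
w_i-w_{i-1}=\phi_i\nu_i .
\end{equation}
Define a new sequence $\cL\phi$ by
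\begin{equation}\label{eq:L}
(\cL\phi)_i=\ip{w_i+w_{i-1}}{\nu_i}=2\ip{w_i}{\nu_i}-\phi_i=2\ip{w_{i-1}}{\nu_i}+\phi_i ,
\end{equation}
and put $G_{kl}=\ip{(\lambda-A)^{-1}\nu_k}{\nu_l}$.

\begin{lemma}\label{lem:L}
The map $\cL$ takes solutions to solutions. In the coordinates $(\phi_i,\phi_{i+1})$,
\begin{equation}\label{eq:matrix}
\cL=\begin{pmatrix}2a_iG_{i,i+1}-1&-2a_iG_{ii}\\[2pt]2a_iG_{i+1,i+1}&1-2a_iG_{i,i+1}\end{pmatrix}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\psi=\cL\phi$ and $z=w_i+w_{i-1}$. By \eqref{eq:jump} and \eqref{eq:L},
\[
\psi_i=\ip z{\nu_i},\qquad
\psi_{i\pm1}=\ip z{\nu_{i\pm1}}\pm\phi_i\ip{\nu_i}{\nu_{i\pm1}}\pm\phi_{i\pm1}.
\]
We substitute this into $T-\lambda$ and use Lemma~\ref{lem:rec}. The two terms $\pm\kappa\phi_i$ cancel, and we get
\[
((T-\lambda)\psi)_i=\ip{(A-\lambda)z}{\nu_i}-a_i\phi_{i+1}+a_{i-1}\phi_{i-1}.
\]
On the other hand, \eqref{eq:w} gives
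\[
\ip{(\lambda-A)z}{\nu_i}=(-\kappa\phi_i-a_i\phi_{i+1})+(a_{i-1}\phi_{i-1}+\kappa\phi_i).
\]
So $T\psi=\lambda\psi$. The matrix is obtained by inserting \eqref{eq:w} into $\psi_i=2\ip{w_i}{\nu_i}-\phi_i$ and $\psi_{i+1}=2\ip{w_i}{\nu_{i+1}}+\phi_{i+1}$.
\end{proof}

Now we bring in the caustics. Let $B_c(x,z)=\sum x_jz_j/(b_j-c)$. The line $p+tu$, $|u|=1$, touches $E_c$ when the discriminant
\[
\Phi(c)=B_c(p,u)^2-B_c(u,u)\bigl(B_c(p,p)-1\bigr)
\]
vanishes. By Lagrange's identity, $\Phi(c)\prod(b_j-c)$ is a polynomial, and $\Phi(c)\sim-1/c$ at infinity. Thus
\[
\Phi(c)=\prod_{k=1}^{d-1}(c_k-c)\Big/\prod_{j=1}^d(b_j-c).
\]
We take this as the definition of the numbers $c_k$ and their multiplicities in all cases. For a side of $P$ one has $\Phi(0)=J^2$. So the $c_k$ are nonzero and they determine $J$.

\begin{lemma}\label{lem:rho}
One has $\cL^2=\rho(\lambda)I$, with $\rho$ given by \eqref{eq:rho}, and $4\kappa=\sum1/b_j-\sum1/c_k$.
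\end{lemma}

\begin{proof}
Let $c=1/\lambda$ and $F_{kl}=B_c(p_k,p_l)-1$. Since $A(\lambda-A)^{-1}A=(A^{-1}-c)^{-1}-A$, we have $G_{kl}=h_kh_l\bigl(B_c(p_k,p_l)-\ip{Ap_k}{p_l}\bigr)$. Also $\ip{Ap_i}{p_{i+1}}=1-J\ell_i$. So \eqref{eq:matrix} becomes
\begin{equation}\label{eq:matrixF}
\cL=\frac1{J\ell_i}\begin{pmatrix}F_{i,i+1}&-F_{ii}\,h_i/h_{i+1}\\[2pt]F_{i+1,i+1}\,h_{i+1}/h_i&-F_{i,i+1}\end{pmatrix}.
\end{equation}
Substituting $p_{i+1}=p_i+\ell_iu_i$ gives $F_{i,i+1}^2-F_{ii}F_{i+1,i+1}=\ell_i^2\Phi(c)$. As $\cL$ is traceless, its square is the scalar $\Phi(c)/\Phi(0)=\rho(\lambda)$. In terms of \eqref{eq:matrix},
\begin{equation}\label{eq:rhoG}
\rho=(1-2a_iG_{i,i+1})^2-4a_i^2G_{ii}G_{i+1,i+1}.
\end{equation}
Hence $\rho=1+4\kappa/\lambda+O(\lambda^{-2})$, and we compare this with \eqref{eq:rho}.
\end{proof}

\begin{remark}
These tools have a history. Difference operators and Lax pairs for the billiard go back to Veselov and Moser \cite{Ves,MV}, and $2\times2$ Lax matrices are used in \cite{Jov}. The equations of Lemma~\ref{lem:rec} have the form of Ragnisco's discrete Neumann system \cite{Rag}. The lemma is thus a discrete counterpart of Kn\"orrer's theorem on the Gauss map of a geodesic on a quadric \cite{Kn}.
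\end{remark}

\section{The Monodromy}\label{sec:mon}

Let $P$ be $n$-periodic. The shift $(M\phi)_i=\phi_{i+n}$ acts on solutions and commutes with $\cL$. In the coordinates $(\phi_0,\phi_1)$,
\[
M=M_n\cdots M_1,\qquad M_i=\begin{pmatrix}0&1\\-a_{i-1}/a_i&(v_i-\lambda)/a_i\end{pmatrix}.
\]
So $M$ is polynomial in $\lambda$, and $\det M=1$. Its lower right entry has degree $n$, and the other entries have smaller degree. The trace is
\begin{equation}\label{eq:lead}
\Delta(\lambda)=\tr M=\frac{(-\lambda)^n}{a_1\cdots a_n}+\cdots .
\end{equation}
Since $\cL$ is traceless and nonzero, there is a rational function $q(\lambda)$ such that
\begin{equation}\label{eq:pell}
M=\frac\Delta2\,I+q\cL,\qquad\text{and hence}\qquad \Delta^2-4=4q^2\rho .
\end{equation}
As $\lambda\to\infty$ we have $\cL\to\diag(-1,1)$. Comparing the diagonal entries, we see that $q/\Delta\to1/2$.

The second equation in \eqref{eq:pell} is a polynomial Pell equation. Its role in the periodicity problem was studied by Dragovi\'c and Radnovi\'c \cite{DR19}. We need the familiar uniqueness of a solution of given degree.

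\begin{lemma}\label{lem:unique}
The functions $\Delta$ and $q$ are determined by $\rho$ and $n$.
\end{lemma}

\begin{proof}
Let $\tilde\Delta,\tilde q$ come from a second trajectory with the same $\rho$ and $n$. For large real $\lambda$ put $\mu=\Delta/2+q\sqrt\rho$, and define $\tilde\mu$ likewise. Then $\mu^{-1}=\Delta/2-q\sqrt\rho$ and $\mu/\Delta\to1$. By \eqref{eq:lead}, $\mu/\tilde\mu$ has a finite positive limit at infinity. The function
\[
\Theta=\mu/\tilde\mu+\tilde\mu/\mu=\Delta\tilde\Delta/2-2q\tilde q\rho
\]
is a polynomial, because $(4q\tilde q\rho)^2=(\Delta^2-4)(\tilde\Delta^2-4)$. It is bounded at infinity, so it is constant.

The polynomial $\Delta^2-4$ is not a square, so it has a root of odd multiplicity. At this point $\rho$ has odd order, and therefore $\tilde\Delta^2-4$ vanishes too. Evaluating there gives $\Theta=\pm2$. Hence $\mu=\tilde\mu$, and the lemma follows.
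\end{proof}

We also use a standard fact of Floquet theory \cite[Chapter 5]{Sim}. For $|\theta|=1$, the restriction $T_\theta$ of $T$ to the $n$-dimensional space of sequences with $\phi_{i+n}=\theta\phi_i$ is Hermitian, and
\begin{equation}\label{eq:floquet}
\det(T_\theta-\lambda)=a_1\cdots a_n\bigl(\Delta(\lambda)-\theta-\theta^{-1}\bigr).
\end{equation}
Indeed, for $\theta\ne\pm1$ the two sides have the same $n$ distinct roots and the same leading term. The cases $\theta=\pm1$ follow by continuity.

\section{Proof of the First Result}\label{sec:first}

Let $V$ be the span of the normals. By \eqref{eq:rec} it is invariant under $A$. So it is the sum of the spaces $V_\xi=V\cap\ker(A-\xi)$ over the eigenvalues $\xi$ of $A$. On $V^\perp$ we have $S=0$ and $H(s)=I$. Moreover, \eqref{eq:rec} shows that
\[
A\Pi_i-\Pi_iA=\Omega_i-\Omega_{i-1},\qquad \Omega_ix=a_i\bigl(\ip x{\nu_{i+1}}\nu_i-\ip x{\nu_i}\nu_{i+1}\bigr).
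\]
Summing over a period, we see that $S$ commutes with $A$. Hence $S$ preserves each $V_\xi$.

\begin{proposition}\label{pr:S}
The dimension of $V_\xi$ equals the order of the pole of $\rho$ at $\xi$ (zero if there is no pole). If $V_\xi\ne0$, then $\Delta(\xi)=2$, and $S$ acts on $V_\xi$ as the scalar $\frac12(q\rho)(\xi)$.
\end{proposition}

\begin{proof}
Let $\pi$ be the orthogonal projection onto $\ker(A-\xi)$. By \eqref{eq:rec}, $V_\xi$ is spanned by $\pi\nu_0$ and $\pi\nu_1$. The polar part of $G_{kl}$ at $\xi$ is $\ip{\pi\nu_k}{\pi\nu_l}/(\lambda-\xi)$. So, by \eqref{eq:rhoG}, $\rho$ is regular at $\xi$ if $V_\xi=0$, and it has at most a double pole in any case. The coefficient of $(\lambda-\xi)^{-2}$ is $-4a_0^2$ times the Gram determinant of $\pi\nu_0,\pi\nu_1$. Thus the pole is double exactly when $\dim V_\xi=2$.

Now take a nonzero $e\in V_\xi$ and put $f_i=\ip e{\nu_i}$. This is a nonzero periodic solution for $\lambda=\xi$, so $\Delta(\xi)=2$. For $\lambda$ near $\xi$, let $\phi$ be the solution with $\phi_0=f_0$ and $\phi_1=f_1$, and let $\psi=\cL\phi$. Periodicity gives $w_n[\phi]=w_0[M\phi]$. So, by \eqref{eq:jump} and \eqref{eq:pell},
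\begin{equation}\label{eq:sum}
\sum_{i=1}^n\phi_i\nu_i=\Bigl(\frac\Delta2-1\Bigr)w_0[\phi]+q\,w_0[\psi].
\end{equation}
Let $\lambda\to\xi$. The left side tends to $Se$. We claim that the first term on the right tends to zero. If $\dim V_\xi=1$, then $\pi(f_0\nu_1-f_1\nu_0)=0$, so $w_0[\phi]$ is regular at $\xi$. If $\dim V_\xi=2$, then all solutions for $\lambda=\xi$ are periodic, so $M(\xi)=I$. In this case $2-\Delta=\det(M-I)$ vanishes to second order, while $w_0[\phi]$ has at most a simple pole. The claim follows, and thus $q\,w_0[\psi]\to Se$.

Since $q\psi=(M-\Delta/2)\phi$ and $f$ is periodic, $q\psi_0$ and $q\psi_1$ tend to zero. The identity $\cL\psi=\rho\phi$ reads
\[
\rho f_0=2\ip{w_0[\psi]}{\nu_0}-\psi_0,\qquad \rho f_1=2\ip{w_0[\psi]}{\nu_1}+\psi_1 .
\]
Multiply by $q$ and pass to the limit. As $(f_0,f_1)\ne0$, the function $q\rho$ has a finite value $2\sigma$ at $\xi$, and $Se-\sigma e$ is orthogonal to $\nu_0$ and $\nu_1$. This vector lies in $V_\xi$, so it is zero.

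It remains to see that $\rho$ does have a pole at $\xi$. We have $\sigma\ne0$, because $\sigma\ip ee=\sum f_i^2$. We also have $q(\xi)=0$, because $q\cL$ is polynomial, whereas $G_{00}$ or $G_{11}$ has a pole. Hence $\rho(\xi)=\infty$.
\end{proof}

By this proposition and Lemma~\ref{lem:unique}, the dimensions of the spaces $V_\xi$, and the scalars by which $S$ acts on them, are the same throughout a family. This proves the assertions of Theorem~\ref{thm:main} about $S$. It also shows that the rational function $\rho$ has degree $d'=\dim V$.

\begin{theorem}\label{thm:spec}
For all but finitely many $s\in\C$ the following holds. Put $y=(s+1)/(s-1)$, and let $\lambda_1,\dots,\lambda_{d'}$ be the roots of the equation $\rho(\lambda)=y^2$. Then
\[
\det\bigl(z-H(s)\bigr)=(z-1)^{d-d'}\prod_{r=1}^{d'}\Bigl(z-\frac{\Delta(\lambda_r)}2-y\,q(\lambda_r)\Bigr).
\]
\end{theorem}

\begin{proof}
After discarding finitely many $s$, we may assume that $y\ne0,\pm1$, that the roots $\lambda_r$ are distinct, and that none of them is an eigenvalue of $A$ or a pole of $q$. Take $\lambda=\lambda_r$. Since $\cL$ is traceless and $\cL^2=y^2I$, there is a nonzero solution with $\cL\phi=y\phi$. By \eqref{eq:L},
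\begin{equation}\label{eq:eigen}
2\ip{w_{i-1}}{\nu_i}=(y-1)\phi_i,\qquad 2\ip{w_i}{\nu_i}=(y+1)\phi_i .
\end{equation}
In particular $w_0\ne0$. As $2/(y-1)=s-1$, equation \eqref{eq:jump} turns into
\[
w_i=\bigl(I+(s-1)\Pi_i\bigr)w_{i-1}.
\]
Therefore
\[
H(s)w_0=w_n=w_0[M\phi]=\Bigl(\frac{\Delta(\lambda_r)}2+y\,q(\lambda_r)\Bigr)w_0 .
\]

We have found $d'$ eigenvectors of $H(s)$ in $V\otimes\C$, one for each root. By \eqref{eq:w} and \eqref{eq:eigen}, the eigenvector belonging to $\lambda_r$ satisfies $Nw_0=\lambda_rw_0$, where
\[
Nx=Ax+\frac{2a_0}{y+1}\ip x{\nu_0}\nu_1-\frac{2a_0}{y-1}\ip x{\nu_1}\nu_0 .
\]
The operator $N$ does not depend on $r$, and the $\lambda_r$ are distinct. So these vectors are independent and form a basis of $V\otimes\C$. Finally, $H(s)=I$ on $V^\perp$.
\end{proof}

By Lemma~\ref{lem:unique}, the right side in Theorem~\ref{thm:spec} depends only on $\rho$, $n$, $s$ and $z$. The left side is polynomial in $s$, so the exceptional values of $s$ do not matter. This completes the proof of Theorem~\ref{thm:main}.

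\section{Proof of the Second Result}\label{sec:second}

By Lemma~\ref{lem:rec},
\begin{equation}\label{eq:prodk}
\prod_{i=1}^n\cos\beta_i=\frac{\kappa^n}{a_1\cdots a_n}.
\end{equation}
The value of $\kappa$ is given in Lemma~\ref{lem:rho}. So Theorem~\ref{thm:prod} follows from the next statement, which is standard for periodic Jacobi operators once the spectrum is identified.

\begin{lemma}\label{lem:cap}
One has $a_1\cdots a_n=(\capa\Sigma)^n$.
\end{lemma}

\begin{proof}
By \eqref{eq:floquet}, the set $K=\{\lambda\in\C:\Delta(\lambda)\in[-2,2]\}$ is real. It has no isolated points, because $\Delta$ is an open map. By \eqref{eq:pell}, it differs from $\{\lambda\in\R:\rho(\lambda)<0\}$ by a finite set. Hence $K=\Sigma$.

The preimage of a compact set $X$ under a polynomial of degree $n$ with leading coefficient $\gamma$ has capacity $(\capa X/|\gamma|)^{1/n}$, and $\capa[-2,2]=1$; see \cite[Section 5.2]{Ran}. Now use \eqref{eq:lead}.
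\end{proof}

\begin{remark}
For the unit circle, $\Sigma=[0,1/c_1]$ and $\Gamma=2c_1-1$. An equilateral triangle has $c_1=3/4$, so $\Gamma=\cos(\pi/3)$, as it should be.
\end{remark}

\section{Variants and Generalizations}\label{sec:var}

We collect several consequences of the two results and of their proofs.

\head{Cyclic Sums}
Since $h_i^2=\ip{A^{-1}\nu_i}{\nu_i}$, formula \eqref{eq:basic} gives
\[
\sum_{i=1}^n\cos\alpha_i=2J^2\tr(A^{-1}S)-n .
\]
This is how the first theorem of \cite{AST} follows from Theorem~\ref{thm:main}. Expanding $\tr H(s)$ in powers of $s-1$, we obtain a chain of invariants that ends with the product of cosines.

\begin{corollary}
For each $r=2,\dots,n$, the sum
\[
\sum_{1\le i_1<\dots<i_r\le n}\ip{\nu_{i_1}}{\nu_{i_2}}\ip{\nu_{i_2}}{\nu_{i_3}}\cdots\ip{\nu_{i_r}}{\nu_{i_1}}
\]
is constant in a family.
\end{corollary}

\head{Acute and Obtuse Angles}
On any trajectory, closed or not, $\cos\beta_i=\kappa/a_i$. So the angles $\beta_i$ are all acute, all right, or all obtuse, according as $\sum1/b_j-\sum1/c_k$ is positive, zero, or negative. For $d=2$ this trichotomy is discussed in \cite{AST,KRG}.

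\head{Side Lengths}
By \eqref{eq:basic}, the coefficients of $T$ are functions of $J$, the lengths $\ell_i$ and the angles $\alpha_i$. By \eqref{eq:floquet} and Lemma~\ref{lem:unique}, the spectrum of $T_\theta$ is constant in a family. Lemma~\ref{lem:cap} and the trace of $T_\theta$ give the following.

\begin{corollary}
The quantities
\[
\prod_{i=1}^n\ell_i\cos^2\frac{\alpha_i}2=\Bigl(\frac J{2\capa\Sigma}\Bigr)^n
\qquad\text{and}\qquad
\sum_{i=1}^n\frac{\ell_{i-1}^{-1}+\ell_i^{-1}}{\cos^2(\alpha_i/2)}
\]
are constant in a family.
\end{corollary}

\head{Trajectories That Do Not Close}
The number $\Gamma$ is defined without reference to a period, and it controls the product of cosines along open trajectories as well.

\begin{theorem}\label{thm:open}
Let $P$ be a trajectory for which the $2d-1$ numbers $b_j,c_k$ are distinct and $\Gamma\ne0$. Then there is a constant $C$ such that, for all $n\ge1$,
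\[
C^{-1}\le\Gamma^{-n}\prod_{i=1}^n\cos\beta_i\le C .
\]
\end{theorem}

\begin{proof}
We use a known property of finite-gap operators \cite{Wid,SY,CSZ}. Suppose that the spectrum of a bounded Jacobi operator on $\ell^2(\Z)$ is a finite union $\Sigma$ of disjoint intervals. Suppose also that the operator is \emph{reflectionless}: the diagonal entries $R_{ii}$ of its resolvent have purely imaginary boundary values almost everywhere on $\Sigma$. Then $a_1\cdots a_n/(\capa\Sigma)^n$ stays between two positive constants. In view of \eqref{eq:prodk}, it suffices to check these hypotheses for $T$. The sign in front of $a_i$ is immaterial, since it is removed by the substitution $\phi_i\mapsto(-1)^i\phi_i$.

By \eqref{eq:basic}, the numbers $\ell_i$, $h_i$, $a_i$, $v_i$ lie between positive constants. For nonreal $\lambda$ there are independent solutions $\phi^\pm$, each unique up to a factor, that are square summable at $\pm\infty$, and
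\[
R_{ii}=\frac{\phi_i^+\phi_i^-}{a_i(\phi_i^+\phi_{i+1}^--\phi_{i+1}^+\phi_i^-)}.
\]
The entries of \eqref{eq:matrix} are bounded uniformly in $i$, so $\cL$ preserves square summability at either end. Thus $\cL\phi^\pm=\pm y\phi^\pm$ with $y^2=\rho$. The first row of \eqref{eq:matrix} then gives $R_{ii}=G_{ii}/y$, that is,
\[
R_{ii}^2=G_{ii}^2/\rho .
\]
By our assumption, the right side has only simple poles, so the spectral measure with Stieltjes transform $R_{ii}$ has no atoms. Apart from finitely many points, the boundary values of $R_{ii}$ are real outside $\Sigma$, and are purely imaginary and nonzero on $\Sigma$. Hence $T$ has spectrum $\Sigma$ and is reflectionless.
\end{proof}

\head{Spherical and Hyperbolic Versions}
Let $\epsilon=\pm1$, and equip $\R^{d+1}$ with the form $\ip xx=\epsilon x_0^2+x_1^2+\dots+x_d^2$. The set $\ip xx=\epsilon$, $x_0>0$, is a hemisphere or hyperbolic space. An ellipsoid in it is given by
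\[
\ip{Ax}x=0,\qquad A=\diag(-\epsilon,1/b_1,\dots,1/b_d),
\]
where $b_j>0$, and $b_j<1$ if $\epsilon=-1$. Put $B_c(x,z)=\ip{(A^{-1}-c)^{-1}x}z$. The confocal quadrics are $B_c(x,x)=0$. For the geodesic through $p$ with unit velocity $u$, the caustic parameters $c_k$ are the $d-1$ roots of the polynomial $\Phi(c)\det(A^{-1}-c)$, where now
\[
\Phi(c)=B_c(p,u)^2-B_c(p,p)B_c(u,u).
\]
The unit normal is again $\nu_i=h_iAp_i$, and $H(s)$ acts on $\R^{d+1}$. We continue to write $\cos\beta_i$ for $-\ip{\nu_i}{\nu_{i+1}}$, even when the two tangent hyperplanes do not meet.

\begin{theorem}\label{thm:curved}
Theorems~\ref{thm:main} and~\ref{thm:prod} hold for ellipsoids in the sphere and in hyperbolic space, with
\[
\rho(\lambda)=\frac{\lambda^2\prod_k(\lambda-1/c_k)}{\det(\lambda-A)},\qquad
\Gamma=\frac{\tr A-\sum_k1/c_k}{4\capa\Sigma}.
\]
The sum $\sum\cos\alpha_i$ is also constant in a family.
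\end{theorem}

\begin{proof}
We write the formulas for the sphere. In the hyperbolic case, read $\sinh$ and $\coth$ for $\sin$ and $\cot$. The outgoing and incoming velocities at $p_i$ are
\[
u_i^+=\frac{p_{i+1}}{\sin\ell_i}-p_i\cot\ell_i,\qquad u_i^-=p_i\cot\ell_{i-1}-\frac{p_{i-1}}{\sin\ell_{i-1}} .
\]
It follows that $J=\ip{Ap_i}{u_i^-}=-\ip{Ap_i}{u_i^+}=-\ip{Ap_i}{p_{i+1}}/\sin\ell_i$ is independent of $i$, and that
\[
u_i^--u_i^+=2Jh_i\nu_i,\qquad \ip{Au_i^+}{u_i^+}=2J\cot\ell_i,\qquad \ip{Au_i^-}{u_i^-}=2J\cot\ell_{i-1}.
\]
Applying $A$ to the first of these equations, we get \eqref{eq:rec} with
\[
a_i=\frac1{2Jh_ih_{i+1}\sin\ell_i}>0,\qquad v_i=\frac{\cot\ell_{i-1}+\cot\ell_i}{2Jh_i^2}.
\]
Further,
\[
\frac{\ip{Ap_i}{Ap_{i+1}}}{\sin\ell_i}=\frac{\cot\ell_i}{h_i^2}+\ip{Ap_i}{Au_i^+}=\frac{\ip{Au_i^+}{u_i^-}}{2Jh_i^2},
\]
and the right side is unchanged by reversal. So Lemma~\ref{lem:rec} holds, and with it Lemma~\ref{lem:L}. Formula \eqref{eq:matrixF} holds with $F_{kl}=B_c(p_k,p_l)$ and with $\sin\ell_i$ in place of $\ell_i$. It gives $\cL^2=\Phi(1/\lambda)/\Phi(0)$, which is the stated $\rho$. As before, $\rho=1+4\kappa/\lambda+O(\lambda^{-2})$.

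Sections~\ref{sec:mon}--\ref{sec:second} use only these facts and the definiteness of the form on each eigenspace of $A$. The latter holds because $-\epsilon\ne1/b_j$. For the last claim, $A^{-1}\nu_i=h_ip_i$ gives $\sum\cos\alpha_i=2\epsilon J^2\tr(A^{-2}S)-n$, and $J^2=\Phi(0)$ is determined by the caustics.
\end{proof}

\section{Proof of the Third Result}\label{sec:third}

We return to $\R^d$ and assume the hypotheses of Theorem~\ref{thm:vol}. The idea is to interlace the normals with a second sequence of vectors, and to show that the recurrence for the combined sequence has half of the expected period. The second step is an instance of the Borg--Hochstadt theorem on closed gaps \cite{Hoch,Sim}, and we prove the case we need directly.

\begin{lemma}\label{lem:square}
One has $\Delta+2=(\lambda_0-\lambda)W(\lambda)^2$, where $W$ is a real polynomial of degree $m$. Moreover, $\rho(\lambda_0)=0$, and $c=1/\lambda_0$ is a caustic parameter with $0<c<\min b_j$.
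\end{lemma}

\begin{proof}
Since $P$ spans $\R^d$, Proposition~\ref{pr:S} gives $\Delta(1/b_j)=2$ for all $j$. Also $\Delta(0)=2$, because the sequence $h_i$ is a periodic solution for $\lambda=0$.

By \eqref{eq:floquet}, the roots of $\Delta+2$ are real. As $n$ is odd, the number of roots of odd multiplicity is odd. At each such root $\rho$ has odd order, by \eqref{eq:pell}. The root is neither $0$ nor $1/b_j$, so it is a zero of $\rho$ of the form $1/c_k$. If $d\le3$, there are at most two such roots, and hence exactly one.

Let the caustics have different types, and suppose there are several such roots. Let $\lambda'<\lambda''$ be the two smallest. Since $\Delta\to+\infty$ at $-\infty$, we have $\Delta\le-2$ on $[\lambda',\lambda'']$. So this interval contains neither $0$ nor any $1/b_j$. Then no $b_j$ lies between the caustic parameters $1/\lambda'$ and $1/\lambda''$, a contradiction.

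This gives the factorization. Finally, $\Delta\le-2$ for $\lambda\ge\lambda_0$, so $\lambda_0>1/b_j$ for all $j$.
\end{proof}

By Lemma~\ref{lem:unique}, $c$ is the same for the whole family.

As $n$ is odd, the substitution $\phi_i=(-1)^ig_i$ turns $T_{-1}$ into the operator
\[
(T^+g)_i=v_ig_i+a_{i-1}g_{i-1}+a_ig_{i+1}
\]
on $n$-periodic sequences. By the Perron--Frobenius theorem, its largest eigenvalue is simple and has a positive eigenvector $g$. By \eqref{eq:floquet} and Lemma~\ref{lem:square}, this eigenvalue is $\lambda_0$, and all the other eigenvalues are roots of $W$. Put
\[
x_{2i}=\sqrt{a_ig_{i+1}/g_i},\qquad x_{2i+1}=\sqrt{a_ig_i/g_{i+1}} .
\]
This sequence has period $2n$, and
\begin{equation}\label{eq:x}
x_{2i}x_{2i+1}=a_i,\qquad x_{2i-1}^2+x_{2i}^2=\lambda_0-v_i .
\end{equation}

\begin{lemma}\label{lem:half}
For all $j$ one has $x_{j+n}=x_j$.
\end{lemma}

\begin{proof}
Since $T^+$ is symmetric, $W(T^+)$ is a nonzero multiple of the orthogonal projection onto $g$. Consider its entry in the position $(i,i+m)$. On a cycle of length $2m+1$, only one path with at most $m$ steps leads from $i$ to $i+m$. Hence
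\[
a_ia_{i+1}\cdots a_{i+m-1}=C\,g_ig_{i+m},
\]
with $C$ independent of $i$. Dividing the equation for $i+1$ by that for $i$, we obtain $a_{i+m}g_{i+m}/g_{i+m+1}=a_ig_{i+1}/g_i$. This says that $x_{2i+n}=x_{2i}$. For odd $j$ the index $j+n$ is even, so $x_{j+n}=x_{j+2n}=x_j$.
\end{proof}

Let $Z=(\lambda_0-A)^{1/2}$, a positive diagonal matrix, and define
\[
Y_{2i}=\nu_i,\qquad Y_{2i+1}=Z^{-1}(x_{2i}\nu_i+x_{2i+1}\nu_{i+1}).
\]
Then
\[
ZY_j=x_{j-1}Y_{j-1}+x_jY_{j+1}
\]
for all $j$. For odd $j$ this is the definition, and for even $j$ it follows from \eqref{eq:rec} and \eqref{eq:x}.

Each coordinate of $Y_j$ is therefore a $2n$-periodic solution of a scalar recurrence whose coefficients have period $n$. Such a solution is the sum of an $n$-periodic solution and an $n$-antiperiodic one. The shift by $n$ has determinant $1$ on the plane of solutions, so one of the two summands is zero. Thus $Y_j=DY_{j+n}$ for a diagonal matrix $D$ with entries $\pm1$. In particular $Y_{2i+1}=D\nu_{i+m+1}$, and so
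\begin{equation}\label{eq:par}
g_{i+1}\nu_i+g_i\nu_{i+1}\quad\text{is a positive multiple of}\quad ZD\nu_{i+m+1}.
\end{equation}

Now we locate the points of contact. Define a point of the side $p_ip_{i+1}$ by
\[
r_i=\frac{g_{i+1}h_i\,p_i+g_ih_{i+1}\,p_{i+1}}{g_{i+1}h_i+g_ih_{i+1}} .
\]
Up to a factor, $\phi_i=(-1)^ig_i$ is the only antiperiodic solution for $\lambda=\lambda_0$. So it is an eigenvector of $\cL$, and $\cL\phi=0$ because $\rho(\lambda_0)=0$. By \eqref{eq:matrixF}, the two components of this equation say that
\[
B_c(r_i,p_i)=B_c(r_i,p_{i+1})=1 .
\]
Hence $B_c(r_i,r_i)=1$, and the side touches $E_c$ at $r_i$.

The vector $Ar_i$ is a positive multiple of $g_{i+1}\nu_i+g_i\nu_{i+1}$. By \eqref{eq:par}, $r_i$ is then a positive multiple of $\Lambda p_{i+m+1}$, where $\Lambda=D(I-cA)^{1/2}$. Since $\Lambda$ takes $E$ to $E_c$, both points lie on $E_c$, and they coincide.

It follows that $\Lambda$ takes the tangent hyperplanes to $E$ at the vertices to the tangent hyperplanes to $E_c$ at the points $r_i$. Thus $Q'=\Lambda Q$. The polytope $Q$ is bounded, because the normals span $\R^d$ and $\sum h_i\nu_i=0$ by \eqref{eq:basic}. The ratio of the volumes is $|\det\Lambda|$, and Theorem~\ref{thm:vol} is proved.

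\end{document}
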